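\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Erd\H{o}s-Ko-Rado theorem for $\PGL_3(q)$]{A short proof of the
Erd\H{o}s-Ko-Rado theorem for $\PGL_3(q)$ acting on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meagher and Spiga proved that the largest intersecting sets of $\PGL_3(q)$,
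acting on the points of the projective plane, are the cosets of the point
stabilizers and of the line stabilizers. We give a short proof, valid for every
$q$, which uses neither the character table of the group nor a computer. The
main step is a second moment inequality for a random derangement.
\end{abstract}

\maketitle

\section{General results}

The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} describes the largest families
of pairwise intersecting $k$-subsets of a finite set. The same question can be
asked in a permutation group $G$. A \emph{derangement} is an element without
fixed points, and the \emph{derangement graph} $\Gamma_G$ has vertex set $G$,
with $g$ adjacent to $h$ when $gh^{-1}$ is a derangement. Its independent sets,
also called \emph{intersecting} sets, are the sets in which any two permutations
agree at some point.

In the symmetric group, the largest independent sets are the cosets of the point
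stabilizers~\cite{CaKu,LaMa,GoMe}. Meagher and Spiga~\cite{MS1} proved the same
for $\PGL_2(q)$ on the projective line, and conjectured that in higher dimension
the only further examples are the cosets of the hyperplane stabilizers. They
settled the case of the plane in~\cite{MS2}, and Spiga~\cite{Sp} later proved
the whole conjecture. Our purpose is to give a simpler proof of the main theorem
of~\cite{MS2}.

\begin{theorem}[Meagher and Spiga]\label{main}
Let $q$ be a prime power and let $G=\PGL_3(q)$ act on the points of $\PG_2(q)$.
A subset of $G$ is an independent set of maximal size in $\Gamma_G$ if and only
if it is a coset of the stabilizer of a point or of a line.
\end{theorem}

Like~\cite{MS2} and~\cite{Sp}, we follow the plan of Godsil and
Meagher~\cite{GoMe}. One first shows that the characteristic function of an
extremal set is a linear combination of those of the cosets of the point
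stabilizers; Meagher and Sin~\cite{MeSi} treat this step for all $2$-transitive
groups. One then determines the combinations that vanish on all derangements.
Propositions~\ref{module} and~\ref{kernel} below are our forms of these two
steps. Their statements are essentially those of~\cite{MS2}, and what we
contribute is their proofs.

Most of~\cite{MS2} is devoted to the second step. There the entries of a Gram
matrix are computed by counting irreducible cubics, and its rank is found by
constructing families of eigenvectors and checking their linear independence. We
replace all of this by Lemma~\ref{moment}. A derangement selects one ordered pair
of points on each line, and symmetry alone yields a lower bound for the second
moment of the total weight of these pairs. For the first step, a Singer subgroup
and Bessel's inequality replace the character table and the separate treatment
of $\PSL_3(q)$. The case $q=2$, which is left to a computer in~\cite{MS2}, is
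handled by a count in $\SL_2(7)$.

Beyond linear algebra and basic character theory, we use only three classical
facts: $\PSL_3(q)$ is a simple normal subgroup of index $\gcd(3,q-1)$ in
$\PGL_3(q)$; the Steinberg character is irreducible; and
$\PGL_3(2)\cong\PSL_2(7)$.

\section{Notation}

Throughout, $G=\PGL_3(q)$ acts on the right on the set $\cP$ of points and the
set $\cL$ of lines of $\PG_2(q)$, and $N=q^2+q+1=|\cP|=|\cL|$. A line is viewed
as a set of points, and $\alpha\vee\beta$ is the line through two distinct points
$\alpha,\beta$. We write $\cD$ for the set of derangements, $G_\alpha$ and
$G_\ell$ for stabilizers, and $\one_X$ for the characteristic function of a set
$X$. The permutation character on $\cP$ is $\pi=1+\chi_0$, where $\chi_0$ is
irreducible of degree $N-1$ because $G$ is $2$-transitive.

A matrix and its transpose have eigenspaces of equal dimensions, so each element
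of $G$ fixes as many lines as points:
\begin{equation}\label{duality}
\sum_{\alpha\in\cP}\one_{G_\alpha}=\sum_{\ell\in\cL}\one_{G_\ell}.
\end{equation}
In particular, the derangements are also the elements that fix no line.

A \emph{weight} is a function $w\colon\cP\times\cP\to\mathbb{R}$. It defines a
function on $G$ by
\[
\widehat w(g)=\sum_{\alpha\in\cP}w(\alpha,\alpha^g).
\]

\section{Proof of Theorem~\ref{main}}

The theorem rests on two propositions, which are proved in
Sections~\ref{sec:module} and~\ref{sec:kernel}.

\begin{proposition}\label{module}
Every independent set $S$ of $\Gamma_G$ satisfies $|S|\le |G|/N$. If equality
holds, then $\one_S=\widehat w$ for some weight $w$.
\end{proposition}

\begin{proposition}\label{kernel}
If $w$ is a weight and $\widehat w$ vanishes on $\cD$, then there are real
numbers $a_\alpha$ and $b_\ell$ such that
\begin{equation}\label{ab}
\widehat w=\sum_{\alpha\in\cP}a_\alpha\one_{G_\alpha}
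+\sum_{\ell\in\cL}b_\ell\one_{G_\ell}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The subgroups $G_\alpha$ and $G_\ell$ have index $N$ and contain no derangement.
Their cosets are therefore independent, and have maximal size by
Proposition~\ref{module}.

Conversely, let $S$ be independent with $|S|=|G|/N$. After a translation we may
assume that $1\in S$, so that $S\cap\cD=\emptyset$. By the two propositions,
$\one_S$ has the form~\eqref{ab}.

As in~\cite{MS2}, we evaluate at elements with just one fixed point and one fixed
line. A unipotent Jordan block of size $3$ is such an element, and its point lies
on its line. The matrix $\operatorname{diag}(1,B)$, where $B\in\GL_2(q)$ has no
eigenvalue in $\F_q$, is another, and its point is off its line. Since $G$ is
transitive on incident point-line pairs and on non-incident ones, every pair
$(\alpha,\ell)$ arises from some conjugate of these two. Hence
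\[
a_\alpha+b_\ell\in\{0,1\}\qquad\text{for all }\alpha\in\cP,\ \ell\in\cL.
\]
If neither $a$ nor $b$ were constant, these sums would take at least three
values. Suppose that $b$ is constant, with value $b_0$. By~\eqref{duality},
$\one_S=\sum_\alpha(a_\alpha+b_0)\one_{G_\alpha}$. The coefficients are $0$ or
$1$ and their sum is $\one_S(1)=1$, so $S=G_\alpha$ for some $\alpha$. If $a$ is
constant, the same argument gives $S=G_\ell$ for some $\ell$.
\end{proof}

\section{Proof of Proposition~\ref{module}}\label{sec:module}

Identify $\F_q^3$ with $\F_{q^3}$ and let $C=\F_{q^3}^*/\F_q^*$, a \emph{Singer
subgroup} of $G$. It is cyclic of order $N$ and regular on $\cP$. Hence
$C\setminus\{1\}\subseteq\cD$, and the restriction of $\chi_0$ to $C$ is the sum
of the non-principal linear characters of $C$.

A matrix represents a derangement exactly when its characteristic polynomial is
irreducible. The matrices with a given irreducible characteristic polynomial form
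one conjugacy class of $\GL_3(q)$. This class has centralizers of order $q^3-1$,
and it meets $\F_{q^3}$ in the three roots of the polynomial. Thus every class
function $\varphi$ on $G$ satisfies
\begin{equation}\label{classes}
\frac1{|G|}\sum_{g\in\cD}\varphi(g)=\frac1{3N}\sum_{c\in C\setminus\{1\}}\varphi(c).
\end{equation}

The next proof combines an upper bound for a character degree, of the kind used
in \cite[Lemma~2.4]{MST}, with the standard lower bound of~\cite{LaSe}. We derive
both.

\begin{lemma}\label{singer}
Let $q>2$ and let $\chi\in\Irr(G)$ be non-linear with $\chi\ne\chi_0$. Then
$\langle\chi|_C,1\rangle>0$.
\end{lemma}

\begin{proof}
Suppose not, so that $\sum_{c\in C}\chi(c)=0$. By~\eqref{classes},
\[
\langle\chi,\one_\cD\rangle=-\frac{\chi(1)}{3N}
\qquad\text{and}\qquad
\delta:=\langle\one_\cD,\one_\cD\rangle=\frac{N-1}{3N}.
\]
Let $\phi$ be the permutation character on incident point-line pairs. The
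Steinberg character $\St=\phi-2\pi+1$ is irreducible of degree $q^3$
(see~\cite{St}). It equals $1$ on $\cD$, so its sum over $C$ is positive and
$\chi\neq\St$. The three irreducible characters $1,\chi_0,\St$ have inner
products $\delta,-\delta,\delta$ with $\one_\cD$. Bessel's inequality gives
$3\delta^2+\chi(1)^2/(9N^2)\le\delta$, that is,
\[
\chi(1)^2\le 3(N-1)=3q(q+1).
\]

Now let $U\cong\F_q^2$ be the subgroup of matrices
$\left(\begin{smallmatrix}I_2&0\\ *&1\end{smallmatrix}\right)$. It is not in the
kernel of $\chi$, since its conjugates generate $\PSL_3(q)$ and $G/\PSL_3(q)$ is
abelian. So $\chi|_U$ has a non-principal constituent. The normalizer of $U$
induces $\GL_2(q)$ on $U$, and so permutes the $q^2-1$ non-principal linear
characters of $U$ transitively. Therefore $\chi(1)\ge q^2-1$. This is a
contradiction, because $(q^2-1)^2>3q(q+1)$ for $q\ge3$.
\end{proof}

Lemma~\ref{singer} fails for $q=2$, where $G$ has two characters of degree $3$.
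In that case we pass to a sharply transitive subset of $\SL_2(7)$. Such sets are
studied in~\cite{CDS,BaMa}, and modular counting is a known tool for sharply
transitive sets~\cite{MuNa}, but we need no result from these papers.

\begin{lemma}\label{two}
Let $q=2$ and let $S$ be an independent set with $|S|=|G|/N=24$ and $1\in S$.
Then $\sum_{s\in S}\chi_0(s)=24$.
\end{lemma}

\begin{proof}
In $G$, the elements of order $1,2,3,4,7$ fix $7,3,1,1,0$ points respectively,
and no other orders occur. So we must show that $S$ contains exactly nine
involutions.

Identify $G$ with $\PSL_2(7)$ and let $T\subseteq\SL_2(7)$ be the preimage of
$S$. Then $|T|=48$ and $I\in T=-T$. A non-identity element of $\SL_2(7)$ with
eigenvalue $1$ has order $7$, so it is not of the form $st^{-1}$ with $s,t\in T$.
Consequently:
\begin{equation}\label{sharp}
\text{for non-zero $u,v\in\F_7^2$, exactly one $s\in T$ satisfies $us=v$.}
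\end{equation}
Write $s=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and
$\tau=a+d$, and let $n_\tau=n_{-\tau}$ be the number of elements of $T$ with
trace $\tau$. The involutions of $G$ are the images of the matrices of trace $0$,
so our aim is $n_0=18$.

The matrices of trace $2$ have eigenvalue $1$, so $n_2=1$. The matrices of trace
$1$ are those with eigenvalues $3$ and $5$. By~\eqref{sharp}, each of the eight
$1$-dimensional subspaces is the $3$-eigenspace of exactly one element of $T$, so
$n_1=8$. Hence
\[
n_0+2n_3=30.
\]
Next, $ad-bc=1$ gives
\[
\tau^2-1=a^2+d^2+(a+c)(b+d)-ab-cd.
\]
Each term on the right is a quadratic form evaluated at $(1,0)s$, $(0,1)s$ or
$(1,1)s$. Every quadratic form has sum zero over $\F_7^2$, so by~\eqref{sharp}
the sum of $\tau^2-1$ over $T$ is zero. This says that
$-n_0+6+2n_3\equiv0\pmod 7$. Thus $n_3\in\{6,13\}$, and it remains to show that
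$n_3$ is even.

Let $\eta$ be the quadratic character of $\F_7$, with $\eta(0)=0$, and let
$m_\tau$ be the sum of $\eta(c)$ over the elements of $T$ with trace $\tau$.
Since $\eta(-1)=-1$, we have $m_{-\tau}=-m_\tau$, and $m_0=m_2=0$. Fix
$\lambda\in\F_7^*$ and sum $\eta(y-x)$ over the triples
$(x,y,s)\in\F_7\times\F_7\times T$ with $(1,x)s=\lambda(1,y)$. By~\eqref{sharp},
the total is $0$. An element $s$ with $c\ne0$ occurs in exactly one triple, and
there $c(y-x)=\tau-\lambda-\lambda^{-1}$. An element with $c=0$ contributes $0$:
if it occurs at all, then $x$ is arbitrary, and $y-x=(b+(d-a)x)/a$ runs over
$\F_7$, unless $s=\pm I$ and $y=x$. Therefore
\[
\sum_{\tau\in\F_7}m_\tau\,\eta(\tau-\lambda-\lambda^{-1})=0 .
\]
For $\lambda=1$ and $\lambda=3$ this reads $-2m_1=0$ and $m_1+2m_3=0$, so
$m_3=0$. A matrix of trace $3$ has no eigenvalue in $\F_7$ and hence has
$c\neq0$. Thus $m_3$ is a sum of $n_3$ terms $\pm1$, and $n_3$ is even.
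\end{proof}

We now apply the clique-coclique argument of Delsarte~\cite{De} to the clique
$C$, which was used in~\cite{MS1} to bound the size of an independent set.

\begin{proof}[Proof of Proposition~\ref{module}]
Let $f=\one_S$, with $S\neq\emptyset$. We have the orthogonal isotypic
decomposition
\[
f=\sum_{\chi\in\Irr(G)}f_\chi,\qquad
f_\chi(g)=\frac{\chi(1)}{|G|}\sum_{s\in S}\chi(gs^{-1}).
\]
The numbers
\[
x_\chi=\frac{\|f_\chi\|^2}{\|f\|^2}
=\frac{\chi(1)}{|G||S|}\sum_{s,t\in S}\chi(ts^{-1})
\]
are non-negative with sum $1$, and $x_1=|S|/|G|$. If $c\in C\setminus\{1\}$, then
$c^{-1}$ is a derangement and so is not conjugate to any $ts^{-1}$. By the second
orthogonality relation, the function $\sum_\chi x_\chi\chi/\chi(1)$ therefore
vanishes on $C\setminus\{1\}$. Its value at $1$ is $1$. Taking the inner product
over $C$ with any linear character $\theta$ of $C$, we obtain
\begin{equation}\label{theta}
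\sum_{\chi\in\Irr(G)}x_\chi\,\frac{\langle\chi|_C,\theta\rangle}{\chi(1)}=\frac1N.
\end{equation}
With $\theta=1$ this gives $x_1\le1/N$, which is the required bound.

Assume that $x_1=1/N$. We claim that $x_{\chi_0}=(N-1)/N$. For $q=2$, apply
Lemma~\ref{two} to each $St^{-1}$ with $t\in S$ to get
$x_{\chi_0}=6\cdot24/168=6/7$. For $q>2$, equation~\eqref{theta} with $\theta=1$
and Lemma~\ref{singer} show that $x_\chi=0$ unless $\chi$ is linear or
$\chi=\chi_0$. Since $G$ has at most three linear characters and $N>3$, we can
choose $\theta$ that is not the restriction of any of them. Then~\eqref{theta}
becomes $x_{\chi_0}/(N-1)=1/N$, as claimed.

Thus $x_1+x_{\chi_0}=1$, and $f=f_1+f_{\chi_0}$. So $f$ is a real linear
combination of the constant function $1$ and the functions
$g\mapsto\pi(gs^{-1})$. The former comes from the constant weight $1/N$, and the
latter from the characteristic function of
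$\{(\alpha,\alpha^s)\mid\alpha\in\cP\}$.
\end{proof}

\section{Proof of Proposition~\ref{kernel}}\label{sec:kernel}

Call a weight \emph{balanced} if its sum is zero over each of the sets
\begin{equation}\label{sets}
\{(\alpha,\alpha)\},\qquad\{\alpha\}\times\cP,\qquad\cP\times\{\alpha\},\qquad
\ell\times\ell\qquad(\alpha\in\cP,\ \ell\in\cL).
\end{equation}

\begin{lemma}\label{moment}
If $w$ is balanced and $g$ is chosen uniformly at random from $\cD$, then
\[
\E\bigl[\widehat w(g)\bigr]=0\qquad\text{and}\qquad
\E\bigl[\widehat w(g)^2\bigr]\ge\frac1{q(q+1)}\sum_{\alpha,\beta\in\cP}w(\alpha,\beta)^2 .
\]
\end{lemma}

\begin{proof}
An \emph{arc} of a line $\ell$ is an ordered pair of distinct points of $\ell$.
Since $g$ fixes no line, $\ell$ and $\ell^{g^{-1}}$ meet in a single point. So
exactly one arc of $\ell$ has the form $(\alpha,\alpha^g)$; call it $A_\ell$, and
put $X_\ell=w(A_\ell)$. Each pair $(\alpha,\alpha^g)$ is an arc of exactly one
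line, so
\[
\widehat w(g)=\sum_{\ell\in\cL}X_\ell .
\]
The distribution of $g$ is invariant under conjugation, so the joint distribution
of the arcs $A_\ell$ is invariant under $G$. As $G_\ell$ is $2$-transitive on
$\ell$, the arc $A_\ell$ is uniform among the $q(q+1)$ arcs of $\ell$. Hence
\[
\E[X_\ell]=0\qquad\text{and}\qquad
\sum_{\ell\in\cL}\E[X_\ell^2]=\frac1{q(q+1)}\sum_{\alpha,\beta\in\cP}w(\alpha,\beta)^2 .
\]
Two distinct lines meet in exactly one point. It therefore suffices to prove, for
each point $\xi$, that
\begin{equation}\label{cross}
\sum_{\substack{\ell,m\ni\xi\\ \ell\ne m}}\E[X_\ell X_m]\ge0 .
\end{equation}

Fix $\xi$. An arc has \emph{type} $1$ if it starts at $\xi$, type $2$ if it ends
at $\xi$, and type $3$ otherwise. Put $(k_1,k_2,k_3)=(1,1,q-1)$. A line $\ell$
through $\xi$ has $qk_i$ arcs of type $i$; let $\mu_i(\ell)$ be the mean of $w$
over these arcs. Since $w$ is balanced,
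\begin{equation}\label{means}
\sum_{i=1}^3k_i\mu_i(\ell)=0\quad(\ell\ni\xi),\qquad\qquad
\sum_{\ell\ni\xi}\mu_i(\ell)=0\quad(i=1,2,3).
\end{equation}
Here the first relation comes from $\ell\times\ell$. The second comes from
$\{\xi\}\times\cP$ and $\cP\times\{\xi\}$ for $i=1,2$, and then follows from the
first for $i=3$.

For every $g\in\cD$, exactly $k_i$ of the $q+1$ lines $\ell$ through $\xi$ have
$A_\ell$ of type $i$: type $1$ occurs only for $\xi\vee\xi^g$, and type $2$ only
for $\xi\vee\xi^{g^{-1}}$. The group $G_\xi$ is $2$-transitive on these lines.
So, for distinct lines $\ell,m$ through $\xi$, the probability that $A_\ell$ has
type $i$ and $A_m$ has type $j$ is
\[
\frac{k_ik_j-\delta_{ij}k_i}{q(q+1)},
\]
where $\delta_{ij}$ is the Kronecker symbol.

Given their types, the arcs $A_\ell$ and $A_m$ are uniform and independent.
Indeed, choose a basis with $\xi=\langle e_1\rangle$,
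$\ell=\langle e_1,e_2\rangle$ and $m=\langle e_1,e_3\rangle$. The maps
\[
e_1\mapsto e_1,\qquad e_2\mapsto ae_2+be_1,\qquad e_3\mapsto ce_3+de_1\qquad(ac\neq0)
\]
act on $\ell\setminus\{\xi\}$ and $m\setminus\{\xi\}$ as the direct product of
two copies of the $2$-transitive group $\AGL_1(q)$. They are therefore transitive
on the pairs formed by an arc of $\ell$ of type $i$ and an arc of $m$ of type
$j$.

Using the first relation in~\eqref{means}, we conclude that
\[
q(q+1)\,\E[X_\ell X_m]=\sum_{i,j}(k_ik_j-\delta_{ij}k_i)\mu_i(\ell)\mu_j(m)
=-\sum_{i}k_i\mu_i(\ell)\mu_i(m).
\]
By the second relation, the sum of the right-hand side over the lines $m\ne\ell$
through $\xi$ is $\sum_ik_i\mu_i(\ell)^2\ge0$. This proves~\eqref{cross}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Write $w=w_0+w_1$, where $w_0$ lies in the span of the characteristic functions
of the sets~\eqref{sets} and $w_1$ is orthogonal to this span, that is, balanced.
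The functions on $G$ defined by these four kinds of characteristic function are
$\one_{G_\alpha}$, $1$, $1$ and $1+q\one_{G_\ell}$, respectively. Hence
\[
\widehat w=\kappa+\sum_{\alpha\in\cP}a_\alpha\one_{G_\alpha}
+\sum_{\ell\in\cL}b_\ell\one_{G_\ell}+\widehat{w_1}
\]
for some real numbers $\kappa$, $a_\alpha$ and $b_\ell$. On $\cD$ this reads
$\widehat{w_1}=-\kappa$. The first assertion of Lemma~\ref{moment} gives
$\kappa=0$, and the second then gives $w_1=0$.
\end{proof}

\end{document}
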